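\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=2pt}
\newcommand{\OO}{\mathcal O}\newcommand{\II}{\mathcal I}
\newcommand{\VV}{\mathcal V}\newcommand{\HH}{\mathcal H}
\newcommand{\cP}{\mathcal P}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbf P}\newcommand{\C}{\mathbf C}\newcommand{\Z}{\mathbf Z}
\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}\newcommand{\fq}{\mathfrak q}
\newcommand{\st}{\mathrm{st}}\newcommand{\shEnd}{\mathcal E\!nd}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\length}{length}
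\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Components and multiplicities of moduli of rank-two sheaves\\
on $\PP^1$-bundles over K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all irreducible components of the moduli schemes of stable
rank-two sheaves on $\PP_S(\OO_S\oplus\OO_S(eH))$ recently studied by Sun.
Here $S$ is a K3 surface with $\Pic(S)=\Z H$ and $H^2=2h$, $e\ge2$, and the
Chern classes depend on an integer $b>e/2$. The moduli scheme is reduced
if and only if $2eh>(2b-e)^2h+3$. For $b\ge e+1$, where two components were
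known, there are exactly $2eh+2$, and we compute all their multiplicities.
Sun's second component has multiplicity $\binom{2eh}{eh}$. At his boundary
sheaves we give explicit equations for the completed local ring, and we
show that the Brill--Noether ideal is the whole nilradical. This answers
the two questions left open in his paper.
\end{abstract}

\section{Introduction}

Fix a complex projective K3 surface $S$ and a $\PP^1$-bundle
$\pi:X=\PP_S(\VV)\to S$. Sun \cite{Sun} studies a moduli space $M$ of
stable rank-two sheaves on $X$ by means of Hartshorne--Serre extensions.
His main result \cite[Theorem~C]{Sun} concerns a split bundle $\VV$. It
exhibits two components $\cM_b$ and $\cN_b$ meeting along a divisor
$\Delta_b\subset\cM_b$, and it shows that a Brill--Noether ideal is nonzero
and nilpotent at a general point of $\Delta_b$. Two questions are left open
there: whether other components pass through such a point, and whether $M$
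is generically reduced along $\cN_b$. The nilradical is not identified.

Theorem~\ref{thm:C} below computes the completed local ring at these
points. No other component passes through them, and $M$ is nowhere reduced
along $\cN_b$. Theorem~\ref{thm:B} lists the components of the whole moduli
space, for all values of $b$ for which Sun's chamber is defined.

Generically nonreduced components of moduli of rank-two sheaves on $\PP^3$
were constructed by Kleppe \cite{Kleppe} and Lavrov \cite{Lavrov}. The
nilpotents found here come from unstable bundles on $S$. Str{\o}mme
\cite{Stromme} observed that unstable bundles on $\PP^2$ can have
nonreduced deformation spaces. Following work of Walter on ruled surfaces
\cite{Walter}, Mizuno \cite{Mizuno} classified the components of the stack
of rank-two torsion-free sheaves on a K3 surface of Picard rank one. He
also classified those of the loci
$\{\Xi\in S^{[n]}:h^1(\II_\Xi(mH))\ne0\}$ for $n\le h^0(mH)$. We use the
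same kind of stratification, and the inequality $n_k\le q_k$ below is his
condition for a Harder--Narasimhan stratum to give a component. We work,
however, with the scheme of pairs formed by $\Xi$ and a linear relation on
it, for arbitrary $n$. This scheme has components lying over no component
of Mizuno's loci, $\cN_b$ among them, and we also need its scheme
structure.

We address three problems: to describe every point of $M$, to list its
components, and to find its equations along $\Delta_b$. Our notation follows
\cite{Sun}. We assume that $\Pic(S)=\Z H$ with $H$ ample and
base-point-free, $H^2=d=2h$, and that $\VV$ is globally generated of rank
two with $\det\VV=\OO_S(eH)$. We write $G(q)=G\otimes\OO_S(qH)$. Projective
bundles parametrize quotients, $\zeta=c_1(\OO_X(1))$ and $A=\pi^*H$. Fix an
integer $b>e/2$ and a rational class $L=\alpha\zeta+\beta A$ with
$\alpha,\beta>0$ and
\begin{equation}\label{eq:chamber}
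2b\,AL^2<\zeta L^2<2(b+1)\,AL^2 .
\end{equation}
Let $M$ be the moduli scheme of $L$-Gieseker-stable torsion-free sheaves
with the numerical Chern character $w$ of the sheaves $F$ in
\begin{equation}\label{eq:pres}
0\to\OO_X(-(b+1)A)\xrightarrow{(\tau,u,s)}
\OO_X(bA)\oplus\OO_X(-bA)\oplus\OO_X(\zeta-(b+1)A)\to F\to0 .
\end{equation}
Here $\tau\in H^0(\OO_S(2b+1))$, $u\in H^0(\OO_S(1))$ and $s\in H^0(\VV)$.
Put $n=(2b+1)d$. Let $\mathcal Z\subset S\times S^{[n]}$ be the universal
subscheme over the Hilbert scheme of $n$ points, and let $p$ be the
projection to $S^{[n]}$.

The first problem has an answer for every $\VV$.

\begin{lettertheorem}\label{thm:A}
The sheaves parametrized by $M$ are exactly the nonsplit extensions
\begin{equation}\label{eq:ext}
0\to\OO_X(\zeta-(b+1)A)\to F\to\pi^*\II_\Xi(b+1)\to0,\qquad \Xi\in S^{[n]}.
\end{equation}
As a scheme, $M\simeq\PP_{S^{[n]}}(\HH)$, where
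$\HH=R^1p_*\bigl(\II_{\mathcal Z}\otimes\VV^\vee(2b+2)\bigr)$.
\end{lettertheorem}

Near a general point of $\Delta_b$, the sequence \eqref{eq:ext} appears in
\cite[Lemma~7.3]{Sun}. Descriptions of this kind next to a wall are
familiar for surfaces \cite{FQ}.

For the other two problems let $\VV=\OO_S\oplus\OO_S(e)$ with $e\ge2$, and
put
\[
\ell=2eh,\qquad D_b=(4b+2e+1)h,\qquad m=2b+2-e .
\]
The Serre component $\cM_b$ is the closure of the family \eqref{eq:pres}
with $(\tau,u,s)$ general. A \emph{boundary sheaf} $F_0$ is given by
\eqref{eq:pres} with $s=(0,v)$, where $C=(u=0)$ is smooth and the divisors
$\Gamma=C\cap(v=0)$ and $\Xi=C\cap(\tau=0)$ are reduced and disjoint. The
closure of the set of boundary sheaves is $\Delta_b$. Set
$\nu_q=h^0(\OO_S(q))$ and
\begin{equation}\label{eq:numbers}
\begin{aligned}
n_k&=n-k(m-k)d,& q_k&=(m-2k)^2h+3,\\
N_k&=2n-k(m-k)d,\qquad& N_\st&=3n-m^2h-3 .
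\end{aligned}
\end{equation}
The \emph{multiplicity} of a component is the length of the local ring of
$M$ at its generic point.

\begin{lettertheorem}\label{thm:B}
Let $\VV=\OO_S\oplus\OO_S(e)$, $e\ge2$ and $b>e/2$. The irreducible
components of $M$ are the following.
\begin{enumerate}
\item The component $\cM_b$. It is a smooth projective variety of dimension
$D_b$ and has multiplicity one.
\item One component $\cN_{k,j}$ of dimension $N_k$ for each pair of integers
with
\[
1\le k\le m/2,\qquad 0\le j\le n_k\le q_k,\qquad (2k,j)\ne(m,1).
\]
Its multiplicity is one if $j\le1$ or $2k=m$. Otherwise the multiplicity is
at least $\binom{j}{\lfloor j/2\rfloor}$, with equality if
$j\le\nu_{m-2k}-\nu_{m-3k}$ and $n_k\le\nu_{m-2k}$.
\item One component $\cN_\st$ of dimension $N_\st$ and multiplicity one. It
is present exactly when $m$ is odd and $4n>m^2d$, or $m$ is even and
$4n\ge m^2d+16$.
\end{enumerate}
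If $2eh>(2b-e)^2h+3$, then $M$ is reduced and has exactly two components.
Otherwise $M$ is nonreduced at every point of $\Delta_b$.
\end{lettertheorem}

In the range of \cite[Theorem~C]{Sun} we obtain all the multiplicities and
the local equations.

\begin{lettertheorem}\label{thm:C}
Let $\VV=\OO_S\oplus\OO_S(e)$, $e\ge2$ and $b\ge e+1$.
\begin{enumerate}
\item The scheme $M$ has exactly $\ell+2$ irreducible components, namely
$\cM_b$ and $\cN_{1,0},\dots,\cN_{1,\ell}$. The component $\cN_{1,j}$ has
dimension $D_b+h$ and multiplicity $\binom{j}{\lfloor j/2\rfloor}$. Sun's
component $\cN_b$ is $\cN_{1,\ell}$, and so it has multiplicity
$\binom{2eh}{eh}$. Only $\cM_b$ and $\cN_b$ contain reflexive sheaves.
\item For every boundary sheaf $F_0$,
\begin{equation}\label{eq:normal}
\widehat\OO_{M,[F_0]}\simeq
\frac{\C[[z_1,\dots,z_{D_b-1},\,t,\,x_1,\dots,x_{h+1},\,y_1,\dots,y_\ell]]}
{(y_1+\dots+y_\ell,\ \ y_i^2,\ \ ty_i,\ \ tx_a)_{1\le i\le\ell,\ 1\le a\le h+1}} .
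\end{equation}
The only components through $[F_0]$ are $\cM_b=\{x=y=0\}$ and
$\cN_b=\{t=y=0\}$.
\item The ideal $I\subset\OO_{M,[F_0]}$ of the Brill--Noether scheme
$\{h^0(F)\ge b^2h+2\}$ is the nilradical. It satisfies $I^{eh}\ne0$ and
$I^{eh+1}=0$.
\end{enumerate}
The bound on $b$ is sharp: for $e/2<b\le e$, \eqref{eq:normal} fails at every
boundary sheaf.
\end{lettertheorem}

For example, when $(h,e,b)=(1,2,3)$ there is one component of dimension
$17$, and there are five of dimension $18$, with multiplicities
$1,1,2,3,6$. The isomorphism \eqref{eq:normal} holds for any Picard rank
(Remark~\ref{rem:picard}). For $b\le e$, some of the multiplicities in
Theorem~\ref{thm:B}(ii) are only bounded below, and we do not determine
them.

Section~\ref{sec:prelim} collects the results we quote and two elementary
lemmas. Theorem~\ref{thm:A} is proved in Section~\ref{sec:model}. It reduces
the split case to a scheme of linear relations among points of $S$, which
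is stratified in Section~\ref{sec:relations}. Section~\ref{sec:poles}
computes local rings of that scheme by deforming a curve with nilpotent
poles. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in
Section~\ref{sec:components}.

\section{Notation and preliminaries}\label{sec:prelim}

We have $H^1(\OO_S(q))=0$ for all $q$. Also $\nu_q=q^2h+2$ for $q>0$,
$\nu_0=1$, and $\nu_q=0$ for $q<0$. A smooth $C\in|kH|$ is connected of
genus $k^2h+1=\dim|kH|$, and $N_{C/S}\simeq\omega_C\simeq\OO_C(k)$. On $X$
one has $A^3=0$, $\zeta A^2=d$ and $\zeta^2A=ed$. Since
$\VV\simeq\VV^\vee(e)$ is globally generated, it embeds in a sum of copies
of $\OO_S(e)$. An effective divisor $a\zeta+cA$ therefore has $a\ge0$ and
$c\ge-ae$.

We use three known results.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item\label{F:EL} Let $E$ be a bundle of rank $r$ on $S$ and $l\ge1$. The
scheme $\Quot(E,l)$ of quotients of length $l$ is irreducible of dimension
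$(r+1)l$. The quotients supported at a given point form a subset of
dimension $rl-1$ \cite[Theorem~1]{EL}.
\item\label{F:KLS} The moduli space of slope-stable rank-two bundles on $S$
with $c_1=mH$ and $c_2=n$ is either empty or smooth and irreducible of
dimension $4n-m^2d-6$. See \cite[\S6.1]{HL} and \cite{KLS}; the polarization
is general because $\Pic(S)=\Z H$.
\item\label{F:Hopf} If a bilinear map on nonzero finite-dimensional complex
vector spaces $V_1,V_2$ has no zero divisors, then its image spans a space
of dimension at least $\dim V_1+\dim V_2-1$ (Hopf's lemma,
\cite[Chapter~III]{ACGH}).
\end{enumerate}

\begin{lemma}\label{lem:monotone}
Let $Y\subset S$ be finite. Then $h^1(\II_Y(q))\le h^1(\II_Y(q-1))$ for all
$q$. The inequality is strict if $q\ge3$ and $h^1(\II_Y(q))\ne0$.
\end{lemma}
\begin{proof}
Trivialize $\OO_Y(1)$ by a section of $\OO_S(1)$ that vanishes nowhere on
$Y$. Let $V_q\subset H^0(\OO_Y)$ be the image of $H^0(\OO_S(q))$. It has
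codimension $h^1(\II_Y(q))$, and $V_{q-1}\subset V_q$. The sheaf $\OO_S$ is
$3$-regular with respect to $H$, so $V_{q+1}=V_1V_q$ for $q\ge3$
\cite[Theorem~1.8.5]{Laz}. If $q\ge3$ and $V_{q-1}=V_q$, then
$V_{q+1}=V_1V_{q-1}\subset V_q$. By induction the sequence is constant from
$q$ on, and Serre vanishing gives $V_q=H^0(\OO_Y)$.
\end{proof}

The nilpotent structure of $M$ will be expressed through the graded
algebras
\[
B_j=\C[y_1,\dots,y_j]/(y_1+\dots+y_j,\ y_1^2,\dots,y_j^2).
\]

\begin{lemma}\label{lem:B}
The algebra $B_j$ has dimension $\binom{j}{\lfloor j/2\rfloor}$ and top degree
$\lfloor j/2\rfloor$.
\end{lemma}
\begin{proof}
View $\C[y]/(y_1^2,\dots,y_j^2)=(\C^2)^{\otimes j}$ as a representation of
$\mathfrak{sl}_2$ with raising operator $\sum y_i$. Degree $i$ has weight
$2i-j$. The raising operator from degree $i-1$ to degree $i$ is injective for
$i\le j/2$ and surjective for $i>j/2$. So $(B_j)_i$ has dimension
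$\binom ji-\binom j{i-1}$ for $i\le j/2$ and vanishes otherwise.
\end{proof}

\section{Stable sheaves and the Hilbert scheme of points}\label{sec:model}

We first show that every stable sheaf has the form \eqref{eq:ext}. The
numerical step is the wall estimate of \cite[Proposition~4.4]{Sun}.

\begin{lemma}\label{lem:form}
A slope-semistable torsion-free sheaf $F$ of character $w$ fits into a
sequence \eqref{eq:ext}.
\end{lemma}
\begin{proof}
On the generic fiber of $\pi$, the sheaf $F$ is $\OO(a+1)\oplus\OO(-a)$ with
$a\ge0$. Extending the first summand to a saturated subsheaf gives
\[
0\to\II_T((a+1)\zeta-cA)\to F\to\II_Y(-a\zeta+cA)\to0
\]
with $\dim T,\dim Y\le1$. Semistability and \eqref{eq:chamber} give
$c\ge(2a+1)b+1$. Intersecting $c_2(F)=(b+1)\zeta A-b^2A^2$ with the nef class
$A$ gives
\[
0\le A\cdot([T]+[Y])=\bigl(b+1+a(a+1)e-(2a+1)c\bigr)d
\le\bigl(a(a+1)(e-4b)-2a\bigr)d .
\]
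Hence $a=0$, $c=b+1$, and $T$ and $Y$ have finite images in $S$.

Line bundles of fiber degree $-1$ are acyclic, so \eqref{eq:pres} gives
$\chi(F(-\zeta+(b+1)A))=\chi(\OO_X)$. Therefore
$\chi(\OO_T)+\chi(\OO_Y(-\zeta))=0$. The functor $R^1\pi_*$ is right exact,
so it kills $\OO_T$ and $\OO_Y(-\zeta)$. The two Euler characteristics are
thus the lengths of $\pi_*\OO_T$ and $\pi_*\OO_Y(-\zeta)$, and both vanish.
It follows that $T=\varnothing$ and $R\pi_*\II_Y(-\zeta)=0$.

The resolution of the relative diagonal gives, for any sheaf $G$, a triangle
\[
\pi^*R\pi_*(G(-\zeta))\otimes\Omega_{X/S}(\zeta)\to\pi^*R\pi_*G\to G .
\]
So $\II_Y=\pi^*\II_\Xi$ with $\II_\Xi=\pi_*\II_Y$. Finally $c_2(F)$ gives
$[Y]\equiv(2b+1)A^2$, so $\Xi$ has length $n$.
\end{proof}

\begin{lemma}\label{lem:stable}
Every nonsplit extension \eqref{eq:ext} is slope-stable of character $w$.
\end{lemma}
\begin{proof}
The numerical character does not depend on $\Xi$. For $\Xi=(\tau=u=0)$ the
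Koszul resolution shows that it is $w$.

Let $G\subset F$ have rank one. If $G\subset\OO_X(\zeta-(b+1)A)$, then
$\mu_L(G)<\frac12\zeta L^2$ by \eqref{eq:chamber}. Otherwise $G$ embeds in
$\pi^*\II_\Xi(b+1)$, and $c_1(G)=(b+1)A-D$ with $D=a\zeta+cA$ effective.

Suppose $D=0$. Then the cokernel of this embedding is supported in
codimension at least two, so it has no $\Ext^1$ into a line bundle. The
extension class restricts to zero on $G$, and is therefore zero. This is
excluded.

So $D\ne0$, and $DL^2\ge AL^2$. This is clear for $a=0$. For $a\ge1$ we have
$DL^2\ge a(\zeta-eA)L^2>(2b-e)AL^2$. Hence
$\mu_L(G)\le bAL^2<\frac12\zeta L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $G=\VV^\vee(2b+2)$. Then $H^2(G)=H^0(\VV(-2b-2))^\vee=0$. So $\HH$ is the
top direct image of $\II_{\mathcal Z}\otimes G$ and commutes with base
change. For $T\to S^{[n]}$ and a line bundle $\mathcal L$ on $T$, adjunction
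for $\pi$ and duality for $p$ give
\begin{align*}
&\Ext^1_{X\times T}\bigl(\pi^*\II_{\mathcal Z_T}(b+1),\
\OO_X(\zeta-(b+1)A)\boxtimes\mathcal L\bigr)\\
&\qquad=\Ext^1_{S\times T}(\II_{\mathcal Z_T}\otimes G,\,p^*\mathcal L)
=\Hom_T(\HH_T,\mathcal L).
\end{align*}
Thus $\PP(\HH)$ represents families of fiberwise nonsplit extensions
\eqref{eq:ext}. By Lemmas~\ref{lem:form} and~\ref{lem:stable} we obtain a
surjective morphism $\Phi:\PP(\HH)\to M$.

For such an extension, $F'=F(-\zeta+(b+1)A)$ has $R\pi_*F'=\OO_S$. So
$h^0(F')=1$ and $h^1(F')=0$. Hence $F$ determines the subsheaf in
\eqref{eq:ext}, the scheme $\Xi$, and the extension class up to a scalar.
Therefore $\Phi$ is bijective on closed points.

Let $F_\Lambda$ be a flat deformation of $F$ over a local Artin algebra
$\Lambda$. Then $H^0(F'_\Lambda)\simeq\Lambda$, and a generator embeds
$\OO_X(\zeta-(b+1)A)\otimes\Lambda$ in $F_\Lambda$ with flat cokernel. Since
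$R\pi_*\OO_X=\OO_S$, induction on the length of $\Lambda$ shows that this
cokernel is the pullback of a flat deformation of $\II_\Xi(b+1)$; see also
\cite[Lemma~2.5]{Sun}. As $H^1(\OO_S)=0$, that deformation is
$\II_{\Xi_\Lambda}(b+1)$ for a unique flat deformation $\Xi_\Lambda$ of
$\Xi$. The extension class is determined up to $\Lambda^\times$.

So $\Phi$ identifies the deformation functors, and hence the completed local
rings \cite[Theorem~4.5.1]{HL}. Being \'etale and bijective, it is an
isomorphism.
\end{proof}

\section{Linear relations among points}\label{sec:relations}

In this section and the next, $m$ and $n$ are arbitrary positive integers.
The numbers \eqref{eq:numbers} are defined by the same formulas. They
satisfy
\begin{equation}\label{eq:difference}
N_k-N_\st=q_k-n_k .
\end{equation}
Put $\OO(m)^{[n]}=p_*\OO_{\mathcal Z}(m)$ and
\[
\HH_m=R^1p_*\II_{\mathcal Z}(m)
=\coker\bigl(H^0(\OO_S(m))\otimes\OO\to\OO(m)^{[n]}\bigr),\qquad
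\cP(m,n)=\PP_{S^{[n]}}(\HH_m).
\]
The variety $\Pi=\PP(\OO(m)^{[n]})$ is smooth of dimension $3n-1$. Its points
are the pairs $(\Xi,[\epsilon])$ with $0\ne\epsilon\in H^0(\OO_\Xi(m))^\vee$.
The subscheme $\cP(m,n)\subset\Pi$ is cut out by the equations
$\epsilon(f)=0$ for $f\in H^0(\OO_S(m))$. So every component of $\cP(m,n)$
has dimension at least $3n-1-\nu_m=N_\st$.

Let $\Xi'\subset\Xi$ be the \emph{support} of $\epsilon$, defined by its
annihilator. The \emph{level} of $(\Xi,[\epsilon])$ is the least $k$ such
that $\Xi'$ lies on a curve in $|kH|$. Having level at most $k$ means that
$u\epsilon=0$ for some $[u]\in|kH|$, which is a closed condition.

Let $\cP^\circ(m,n)$ be the open set where $\Xi'=\Xi$, and let
$\cP_k^\circ(m,n)$ be its part of level $k$. By Serre duality, $\epsilon$ is
the class of an extension
\begin{equation}\label{eq:serre}
0\to\OO_S\xrightarrow{\ s\ }E\to\II_\Xi(m)\to0 .
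\end{equation}
The sheaf $E$ is locally free exactly when $\epsilon$ generates the
dualizing module of $\Xi$, that is, on $\cP^\circ(m,n)$
\cite[\S5.1]{HL}. The points of $\cP^\circ(m,n)$ are thus the pairs $(E,[s])$,
up to isomorphism, of a bundle with $c_1=mH$, $c_2=n$ and a section with
finite zero scheme. For $r\ge1$ we have
$H^0(E(-r))=H^0(\II_\Xi(m-r))$. So $E$ is slope-stable if and only if the
level exceeds $m/2$.

\subsection{Stratification by support and level}

The part of $\Xi$ that the relation does not involve can be moved away.

\begin{lemma}\label{lem:free}
Fix $(\Xi',[\epsilon])\in\cP^\circ(m,n')$ with $n'\le n$. Among the schemes
$\Xi\supset\Xi'$ of length $n$, the disjoint unions $\Xi'\sqcup W$ are dense.
\end{lemma}
\begin{proof}
Let $(E,s)$ be the associated pair and $l=n-n'$. The schemes $\Xi$ are
parametrized by $\Quot(\II_{\Xi'}(m),l)$. This is the zero locus in
$\Quot(E,l)$ of the section induced by $s$ of the tautological bundle of rank
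$l$. By \ref{F:EL}, its components have dimension at least $2l$. Again by
\ref{F:EL}, the quotients having length $l_1\ge1$ at the points of $\Xi'$
form a set of dimension at most $(2l_1-1)+2(l-l_1)<2l$.
\end{proof}

Relations supported on a smooth curve are given by residues. Let $2k\le m$,
and let $C\in|kH|$ be smooth. Let $\Gamma$ and $\Xi'$ be disjoint effective
divisors on $C$ with $\deg\Gamma=j$ and $\Xi'\sim\Gamma+(m-k)H|_C$. Choose a
rational section $\theta_0$ of $\omega_C(-m)$ with divisor $\Gamma-\Xi'$, and
put
\begin{equation}\label{eq:residue}
\epsilon(f)=\sum_{x\in\Xi'}\Res_x(f\theta_0).
\end{equation}
By the residue theorem this defines a point of $\cP^\circ(m,n')$, where
$n'=k(m-k)d+j$. Its level is $k$, because $n'\ge k^2d$. Conversely,
$H^0(\OO_S(m))\to H^0(\OO_C(m))$ is surjective. So Serre duality on $C$ shows
that every point of $\cP^\circ(m,n')$ with $\Xi'\subset C$ has the form
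\eqref{eq:residue}.

\begin{lemma}\label{lem:strata}
Let $1\le k<m$ and $j=n_k$.
\begin{enumerate}
\item The set $\cP_k^\circ(m,n)$ has dimension at most $N_k$. It is empty if
$j<0$ or $(2k,j)=(m,1)$. If $j=0$, its members are complete intersections of
type $(k,m-k)$.
\item If $2k\le m$, $j\ge0$ and $(2k,j)\ne(m,1)$, then $\cP_k^\circ(m,n)$ is
irreducible of dimension $N_k$. Its general point is given by
\eqref{eq:residue}, with $(C,\Gamma)$ general and $\Xi'$ reduced.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r=m-k$. A curve $C=(u=0)\in|kH|$ containing $\Xi$ corresponds to a
section of $E(-r)$. Since $H^0(E(-r-1))=0$, this section has a finite zero
scheme $\Gamma$, of length $c_2(E(-r))=j$. Thus $j\ge0$ and
\begin{equation}\label{eq:second}
0\to\OO_S(r)\to E\to\II_\Gamma(k)\to0 .
\end{equation}
If $j=0$ this sequence splits, and $\Xi$ is a complete intersection. If $r=k$
and $j=1$ it also splits, because $H^1(\II_\Gamma)=0$, and this contradicts
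local freeness.

The section $s$ maps to a nonzero multiple of $u$. So $\Gamma\subset C$, and
dividing by $s$ gives a class
\[
\sigma\in\Ext^1_S(\II_{\Gamma/C}(k),\OO_S(r))=H^1(\II_{\Gamma/C}(k-r))^\vee .
\]
Conversely, pull back such a class along $\II_\Gamma(k)\to\II_{\Gamma/C}(k)$.
This gives a sequence \eqref{eq:second} and a section $s$ lifting $u$. The
conditions that $E$ be locally free and that $E/\OO_Ss$ be torsion-free are
open. The two constructions are mutually inverse. Hence the triples
$(\Gamma,C,[\sigma])$ satisfying these conditions correspond bijectively to
points of $\cP^\circ(m,n)$ together with a curve $C\supset\Xi$ in $|kH|$ whose
section of $E(-r)$ has finite zero scheme.

The pairs $\Gamma\subset C$ form the zero locus in $S^{[j]}\times|kH|$ of a
section of a bundle of rank $j$. So each component has dimension at least
$j+k^2h+1$. By \ref{F:EL} in rank one, every fiber over $|kH|$ has dimension
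at most $j$. The fibers over smooth curves are irreducible. The space of
pairs is therefore irreducible of dimension $j+k^2h+1$.

Put
\[
a=h^0(\II_{\Gamma/C}(k-r))=h^0(\II_\Gamma(k-r))=h^0(E(-r))-1 .
\]
By Riemann--Roch, the space of classes $\sigma$ has dimension $a+n-k^2h$. The
triples with given $a$ thus form a family of dimension at most
$n+j+a=N_k+a$. For a point of level $k$, the curve $C$ moves in a projective
space of dimension $a$. This proves (i).

Now let $k\le r$. Then $a=0$, except that $a=1$ when $k=r$ and $j=0$. The
triples therefore form an open subset of a projective bundle over the space
of pairs. By \eqref{eq:second} they all have level $k$. It remains to see
that this open set is nonempty. On a smooth $C$, the line bundle
$\OO_C(\Gamma+rH)=\omega_C(\Gamma+(r-k)H)$ is canonical or has degree at
least $2g(C)$. So it is base-point-free, and a general member $\Xi'$ is
reduced and disjoint from $\Gamma$. Now \eqref{eq:residue} gives (ii).
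\end{proof}

\begin{lemma}\label{lem:tangent}
At a point $(\Xi'\sqcup W,[\epsilon])$ with support $\Xi'$, the equation
$\epsilon(f)$ has zero differential if and only if
$f\in H^0(\II_{\Xi'}^2\II_W(m))$. So the tangent space of $\cP(m,n)$ has
dimension $N_\st+h^0(\II_{\Xi'}^2\II_W(m))$. Moreover, for $2k\le m$:
\begin{enumerate}
\item if $\Xi'$ is a complete intersection of type $(k,m-k)$, then
$h^0(\II_{\Xi'}^2(m))=q_k$;
\item if $\Xi'$ is reduced of length $k(m-k)d+j$ with $j\ge1$ and lies on a
smooth curve $C=(u=0)\in|kH|$, then
$H^0(\II_{\Xi'}^2(m))=u^2H^0(\OO_S(m-2k))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Xi=\Xi'\sqcup W$. The differential vanishes along the fiber of $\Pi$ if
and only if $f|_\Xi=0$. In that case its value on
$\phi\in\Hom(\II_\Xi,\OO_\Xi)$ is $\pm\epsilon(\phi(f))$. This $\Hom$ is an
$\OO_\Xi$-module, so the condition becomes $\phi(f)|_{\Xi'}=0$ for all $\phi$.
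As $\Xi'$ is a local complete intersection, this means $f\in\II_{\Xi'}^2$.

In (i), the resolution
\[
0\to\OO_S(-k)\oplus\OO_S(k-m)\to
\OO_S(m-2k)\oplus\OO_S\oplus\OO_S(2k-m)\to\II_{\Xi'}^2(m)\to0
\]
gives $h^0=\nu_{m-2k}+1+\nu_{2k-m}=q_k$. In (ii), the divisor $mH|_C-2\Xi'$
has negative degree, so $f=uf_1$. Then $f_1$ vanishes on $\Xi'$, and
$(m-k)H|_C-\Xi'$ has degree $-j<0$. So $u$ divides $f_1$.
\end{proof}

\subsection{Stable bundles}

The next result shows that special stable bundles produce no excess
components.

\begin{proposition}\label{prop:stable}
Let $U(m,n)\subset\cP^\circ(m,n)$ be the open set where $E$ is slope-stable
and either $h^0(E)=1$ or $h^1(E)=0$. It is empty or smooth and irreducible of
dimension $N_\st$. The other points of $\cP^\circ(m,n)$ with $E$ stable,
apart from those of level $2$ when $m=3$, form a set of dimension less than
$N_\st$.
\end{proposition}
\begin{proof}
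Let $\mathcal B$ be the moduli space in \ref{F:KLS}. Its members have
$H^2(E)=0$, and
\begin{equation}\label{eq:expected}
N_\st=\dim\mathcal B+\chi(E)-1 .
\end{equation}
From \eqref{eq:serre} we obtain exact sequences
\[
0\to\OO_S\to\II_\Xi E\to\II_\Xi^2(m)\to0,\qquad
0\to E^\vee\xrightarrow{\ s\ }\shEnd E\to\II_\Xi E\to0 .
\]
Since $E$ is simple, they give
\begin{equation}\label{eq:petri}
H^0(\II_\Xi^2(m))\simeq H^0(\II_\Xi E)/\C s\simeq
\ker\bigl[H^1(E^\vee)\xrightarrow{\ s\ }H^1(\shEnd E)\bigr].
\end{equation}
This space vanishes on $U=U(m,n)$. So $U$ is smooth of pure dimension $N_\st$
by Lemma~\ref{lem:tangent}.

If $\chi(E)\le1$, then $h^0(\II_\Xi(m))=0$ on $U$. So $U$ is open in a
projective bundle over an open subset of $S^{[n]}$. If $\chi(E)\ge2$, the
nonempty fibers of $U\to\mathcal B$ are irreducible of dimension
$\chi(E)-1$, and by \eqref{eq:expected} every component of $U$ dominates
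$\mathcal B$. In both cases $U$ is irreducible or empty.

We next claim that \eqref{eq:petri} also vanishes whenever $H^0(E(-1))=0$. In
that case every nonzero section has a finite zero scheme of length
$c_2(E)$. Let $s'\in H^0(\II_\Xi E)$. Near a point $x\in\Xi$ write $s'=Qs$ for
a matrix of functions $Q$, and let $\lambda$ be an eigenvalue of $Q(x)$. The
two components of $s'-\lambda s$ lie in $\II_{\Xi,x}$ and do not generate it.
So the zero scheme of $s'-\lambda s$ strictly contains $\Xi$. This forces
$s'=\lambda s$ and proves the claim.

Stratify the locus $\{h^0(E)\ge2,\ h^1(E)\ge1\}\subset\mathcal B$ by smooth
irreducible subvarieties $Z$ on which the numbers $h^i(E(-q))$, $0\le q\le m$,
are constant. Put $i=h^1(E)$ on $Z$. By \eqref{eq:expected}, the points over
$Z$ form a set of dimension at most $N_\st+i-\codim Z$. We must show that
$\codim Z>i$.

Let $r\ge0$ be maximal with $H^0(E(-r))\ne0$. Put $E_1=E(-r)$,
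$a_1=h^0(E_1)$ and $i_1=h^1(E_1)$. Stability gives $m_1=m-2r\ge1$. All
sections of $E_1$ extend along $Z$ to first order. So, under Serre duality,
$T_EZ$ is orthogonal to the image of
\[
H^0(E_1)\times H^1(E_1^\vee)\to H^1(\shEnd E).
\]
By the claim, applied to $E_1$, this bilinear map has no zero divisors. Hence
\ref{F:Hopf} gives
\begin{equation}\label{eq:codim}
\codim Z\ge a_1+i_1-1\qquad\text{if } i_1\ge1 .
\end{equation}
For $r=0$ we are done, since then $a_1\ge2$ and $i_1=i$.

Let $r\ge1$. The level is $k=m-r>m/2$, and $k\ge3$ because $(m,k)=(3,2)$ is
excluded. If $Y$ is the zero scheme of a nonzero section of $E_1$, then
\[
i_1=h^1(\II_Y(m_1))-1,\qquad i=h^1(\II_Y(k)).
\]
Lemma~\ref{lem:monotone} gives $i_1\ge i$. If $\codim Z\le i$, then
\eqref{eq:codim} forces $a_1=1$ and $\codim Z=i_1=i$. The bundles $E_1$, with
their unique sections, then form a subset of $U(m_1,l)$, where
$l=\length Y$. This subset has dimension $\dim\mathcal B+\chi(E_1)-1$, so it
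is dense. As $\chi(E_1)\le0$, the set $U(m_1,l)$ dominates $S^{[l]}$, and we
may take $Y$ general. But then $i=l-\nu_k$ and $i_1=l-\nu_{m_1}-1>i$, a
contradiction.
\end{proof}

\section{Deformations with nilpotent poles}\label{sec:poles}

We now compute $\cP=\cP(m,n)$ near a relation \eqref{eq:residue}. Since
$\theta_0$ vanishes on $\Gamma$, the curve $C$ can be moved by a normal vector
field with simple poles on $\Gamma$. We will see that the residue theorem
survives when the polar coefficients have square zero.

\begin{proposition}\label{prop:local}
Let $2k<m$ and $j\ge1$. Let $o=(\Xi'\sqcup W,[\epsilon])\in\cP$, where
$\epsilon$ is given by \eqref{eq:residue}, the schemes $\Gamma$, $\Xi'$ and
$W$ are reduced, and $W\cap C=\varnothing$. Then there is a surjection
\[
\widehat\OO_{\cP,o}\longrightarrow B_j[[x_1,\dots,x_{N_k}]] .
\]
It is an isomorphism if $\Gamma\cup W$ imposes independent conditions on
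$|(m-2k)H|$. If $W=\varnothing$ and $j\ge3$, this condition is also necessary.
\end{proposition}
\begin{proof}
Write $C=(u=0)$, $g=g(C)$, $n'=\deg\Xi'$ and
$\Gamma=\{\gamma_1,\dots,\gamma_j\}$. At each $\gamma_i$ fix a local
trivialization of $\OO_S(1)$ and holomorphic coordinates $(\xi,\eta)$,
centered at $\gamma_i$, with $C=(\eta=0)$.

\smallskip
\emph{Step 1: a smooth deformation functor.} For a local Artin $\C$-algebra
$\Lambda$, let $\cG(\Lambda)$ be the set of the following data.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Elements $p_1,\dots,p_j\in\fm_\Lambda$, and a flat analytic deformation
$C_\Lambda^*$ of $C\setminus\Gamma$ in $S\setminus\Gamma$ which near
$\gamma_i$ is a graph
\[
\eta=\alpha_i(\xi)+\frac{y_i}{\xi-p_i},\qquad
\alpha_i\in\fm_\Lambda\otimes\C\{\xi\},\quad y_i\in\fm_\Lambda .
\]
Gluing in the $\xi$-discs completes $C_\Lambda^*$ to an abstract smooth
proper curve $C_\Lambda$ over $\Lambda$. It carries the divisor
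$\Gamma_\Lambda$ given by $\xi=p_i$. The trivializations extend $\OO(1)$ to
$C_\Lambda$.
\item A section $\sigma$ of $\omega_{C_\Lambda/\Lambda}^{-1}(\Gamma_\Lambda)(m)$
lifting $\theta_0^{-1}$, up to multiplication by $1+\fm_\Lambda$.
\item A deformation $W_\Lambda$ of $W$ in $S$.
\end{enumerate}
These data are compatible with fiber products of Artin algebras. Consider a
small extension with one-dimensional kernel, and lift the $p_i$. The local
liftings of (a) form a torsor under
$N_{C/S}(\Gamma)\simeq\omega_C(\Gamma)$. Those of $\sigma$ form a torsor under
$\OO_C(\Xi')$. Both line bundles have degree greater than $2g-2$, so there are
no obstructions. By Schlessinger's criterion, $\cG$ is prorepresented by a
power series ring $R_\cG$, of dimension
\[
j+(g+j-1)+(n'-g)+2(n-n')=N_k+j-1 .
\]

Regard the $y_i$ as elements of $R_\cG$. Where they all vanish, $C_\Lambda$ is
an embedded deformation of $C$, that is, a point of the smooth scheme $|kH|$.
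So $R_\cG/(y_1,\dots,y_j)$ is regular of dimension $N_k$. The differential
$dy_i$ is a nonzero multiple of the residue at $\gamma_i$ on
$H^0(\omega_C(\Gamma))$. Hence the $dy_i$ satisfy exactly one linear relation,
and all its coefficients are nonzero. It follows that
$(y_1,\dots,y_j)=(y_1,\dots,y_{j-1})$ and that $y_j=-\sum_{i<j}a_iy_i$ with
units $a_i$. Put $\fq=(y_1^2,\dots,y_j^2)$. Using the $a_iy_i$ as part of a
coordinate system, we obtain
\begin{equation}\label{eq:RG}
R_\cG/\fq\simeq B_j[[x_1,\dots,x_{N_k}]] .
\end{equation}

\smallskip
\emph{Step 2: embedding in $\Pi$.} Let $\Xi'_\Lambda\subset C_\Lambda^*$ be the
zero divisor of $\sigma$, and put $\theta=\sigma^{-1}$. Formula
\eqref{eq:residue}, with $\theta$ in place of $\theta_0$, gives a
$\Lambda$-point $(\Xi'_\Lambda\sqcup W_\Lambda,[\epsilon])$ of $\Pi$. We obtain
a homomorphism $R=\widehat\OO_{\Pi,o}\to R_\cG$.

To see that it is surjective, take a tangent vector of $\cG$ with zero image.
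It does not move $W$ or $\Xi'$. Its normal field is thus a section of
$\omega_C(\Gamma-\Xi')\simeq\OO_C(2k-m)$, and so vanishes. After rescaling
$\sigma$, the residues of $\theta$ do not vary either. The variation of
$\theta$ is then a regular section of $\omega_C(-m)$, which is zero. In
particular the zeros $p_i$ of $\theta$ do not move. So the tangent vector is
zero.

\smallskip
\emph{Step 3: the equations of $\cP$ on $\cG$.} Let $f\in H^0(\OO_S(m))$. Near
$\gamma_i$ we have $\theta=(\xi-p_i)\beta_i(\xi)\,d\xi$ with $\beta_i$ a unit.
Taylor's formula gives, on $C_\Lambda^*$, the finite expansion
\[
f\theta=\sum_{r\ge0}\frac{y_i^r}{r!}\,
(\partial_\eta^rf)(\xi,\alpha_i(\xi))\,
\frac{\beta_i(\xi)\,d\xi}{(\xi-p_i)^{r-1}} .
\]
The terms with $r=0$ and $r=1$ are regular. The residue theorem on
$C_\Lambda$ therefore gives
\begin{equation}\label{eq:quadrics}
\epsilon(f)=\sum_{i=1}^j\rho_i(f)\,y_i^2\quad\text{in }R_\cG,
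\end{equation}
where $\rho_i(f)$ has value $-\frac12\beta_i(0)\,\partial_\eta^2f(\gamma_i)$ at
the closed point.

Let $J\subset R$ be the ideal of $\cP$, and let $J'\subset R$ be the preimage
of $\fq$. Then $J\subset J'$ by \eqref{eq:quadrics}. With \eqref{eq:RG}, this
gives the surjection in the statement.

\smallskip
\emph{Step 4: equality of the ideals.} Let $\fm$ be the maximal ideal of $R$
and $K=\ker(R\to R_\cG)$. Both rings are regular, so $K\cap\fm^2=\fm K$. Taking
the linear part and the restriction to $\cG$ thus gives an isomorphism
\[
J'/\fm J'\simeq(K+\fm^2)/\fm^2\ \oplus\ \fq/\fm\fq .
\]
By Nakayama's lemma, $J=J'$ if and only if the elements $\epsilon(f)$ span
this space.

Assume that $W$ imposes independent conditions on $|(m-2k)H|$. By
Lemma~\ref{lem:tangent} and \eqref{eq:difference},
\[
\dim T_o\cP=N_\st+(q_k-1)-(n_k-j)=N_k+j-1=\dim R_\cG .
\]
So the linear parts of the $\epsilon(f)$ span the first summand. By the same
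lemma, the $f$ with zero linear part are the sections $u^2f_2$ with
$f_2\in H^0(\II_W(m-2k))$. By \eqref{eq:quadrics}, such an $f$ has class
$\sum_i\lambda_if_2(\gamma_i)y_i^2$ in $\fq/\fm\fq$, with fixed constants
$\lambda_i\ne0$.

These classes span $\fq/\fm\fq$ if $\Gamma\cup W$ imposes independent
conditions. For $j\ge3$ the $y_i^2$ form a basis of $\fq/\fm\fq$, and the
converse follows.
\end{proof}

\section{Moduli components and the boundary divisor}\label{sec:components}

We return to $\VV=\OO_S\oplus\OO_S(e)$ with $e\ge2$, $b>e/2$, $n=(2b+1)d$ and
$m=2b+2-e\ge3$. Note that
\[
n_1=\ell,\qquad q_1=(2b-e)^2h+3,\qquad N_1=D_b+h .
\]
In Theorem~\ref{thm:A} we have $\HH=\HH_{2b+2}\oplus\HH_m$. So $\cP=\cP(m,n)$
is a closed subscheme of $M$.

\begin{proposition}\label{prop:gluing}
The varieties $\cM_b$ and $\Delta_b$ are smooth, of dimensions $D_b$ and
$D_b-1$. Scheme-theoretically, $M=\cM_b\cup\cP$ and $\cM_b\cap\cP=\Delta_b$. If
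$o\in\Delta_b$ and $\fa\subset\widehat\OO_{\cP,o}$ is the ideal of $\Delta_b$,
then
\begin{equation}\label{eq:gluing}
\widehat\OO_{M,o}\simeq\widehat\OO_{\cP,o}[[t]]/(t\fa),
\end{equation}
and $\fa$ generates the ideal of $\cM_b$. A boundary sheaf corresponds to the
relation \eqref{eq:residue} defined by its triple $(C,\Gamma,\Xi)$, with
$(k,j)=(1,\ell)$.
\end{proposition}
\begin{proof}
Consider a point of $\Sigma=\cP(2b+2,n)$, with support of length $n'\le n$.
Since $4n'<(2b+2)^2d$, Bogomolov's inequality \cite[Theorem~3.4.1]{HL} shows
that the associated bundle is not stable. So its level $k$ is at most $b+1$.
Lemma~\ref{lem:strata} gives $n'\ge k(2b+2-k)d$, which forces $k=1$ and
$n'=n$.

Hence $\Sigma$ is irreducible of dimension $n$, and it consists of the
complete intersections $\Xi=(\tau=u=0)$ of type $(2b+1,1)$. It is smooth by
Lemma~\ref{lem:tangent}(i) and \eqref{eq:difference}, applied with $2b+2$ in
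place of $m$. For these schemes the Koszul resolution gives
\begin{equation}\label{eq:koszul}
\Ext^1(\II_\Xi(2b+2),\VV)=H^0(\VV)/uH^0(\VV(-1))=\C\oplus H^0(\OO_C(e)).
\end{equation}
The class of $s\in H^0(\VV)$ defines the sheaf \eqref{eq:pres}.

In particular the fibers of $\HH_{2b+2}$ have dimension at most one. So
$\Sigma$ is a closed subscheme of $S^{[n]}$, and $\HH_{2b+2}$ is a line bundle
on it. By \eqref{eq:koszul}, $\HH_m|_\Sigma$ is locally free of rank
$(2e-1)h$, and
\[
\cM_b=\PP_\Sigma(\HH|_\Sigma),\qquad \Delta_b=\PP_\Sigma(\HH_m|_\Sigma).
\]
These are smooth of the stated dimensions. Locally on $S^{[n]}$ we have
\[
\Sym\HH=(\Sym\HH_m)[t]/(t\,\II_\Sigma).
\]
In this algebra $\cP$ and $\cM_b$ are defined by the ideals $(t)$ and
$(\II_\Sigma)$, whose intersection is zero. This proves the assertions on the
union and the intersection, and also \eqref{eq:gluing}.

Finally, let $C$ be smooth. The unique relation of degree $2b+2$ on $\Xi$ is
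given by the residues of a generator of
$\omega_C(\Xi)(-2b-2)\simeq\OO_C$. The class of $F_0$ is $v$ times this
relation, so its form $\theta_0$ has divisor $\Gamma-\Xi$.
\end{proof}

For $1\le k\le m/2$, $0\le j\le n_k$ and $(2k,j)\ne(m,1)$, define
$\cN_{k,j}\subset\cP$ as the closure of
\begin{equation}\label{eq:Nkj}
\bigl\{(\Xi'\sqcup W,[\epsilon]):\
(\Xi',[\epsilon])\in\cP_k^\circ(m,\,k(m-k)d+j),\ \ \length W=n_k-j\bigr\}.
\end{equation}
By Lemma~\ref{lem:strata}, it is irreducible of dimension $N_k$. The
constructible sets \eqref{eq:Nkj} are pairwise disjoint, so their closures are
distinct. Let $\cN_\st$ be the closure of $U(m,n)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:gluing}, $\cM_b\cap\cP=\Delta_b$ is a proper subset
of $\cN_{1,\ell}$. So the components of $M$ are $\cM_b$, with multiplicity
one, and the components of $\cP$, with their multiplicities in $\cP$.

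\smallskip
\emph{The components.} By Lemma~\ref{lem:free}, the points
$(\Xi'\sqcup W,[\epsilon])$ with support $\Xi'$ are dense in $\cP$. Those of
level at most $m/2$ lie in the $\cN_{k,j}$.

Consider those of higher level. Replacing $n$ by $n-1$ lowers $N_\st$ by
three, whereas a point of $W$ adds two parameters. So by
Proposition~\ref{prop:stable}, those outside $U(m,n)$ form a set of dimension
less than $N_\st$, except perhaps for $(m,k)=(3,2)$. In that case $e=2b-1\ge3$.
Lemma~\ref{lem:strata}(i) then bounds the dimension by
\[
N_2=N_\st+3-(2e-1)h<N_\st .
\]
Every component has dimension at least $N_\st$. By \eqref{eq:difference}, it
is therefore $\cN_\st$ or some $\cN_{k,j}$ with $n_k\le q_k$.

Conversely, $\cN_\st$ is a component when it is nonempty, since $U(m,n)$ is
open. Let $n_k\le q_k$. The numbers $N_k$ decrease strictly for
$1\le k\le m/2$. So a component properly containing $\cN_{k,j}$ would be some
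$\cN_{k',j'}$ with $k'<k$. This is impossible, because all points of
$\cN_{k',j'}$ have level at most $k'$.

\smallskip
\emph{Existence of $\cN_\st$.} Put $k=\lfloor m/2\rfloor$. The condition in
(iii) reads $n_k>0$ for odd $m$, since $d$ divides $n_k$, and $n_k\ge4$ for
even $m$. It is necessary. For odd $m$ this is Bogomolov's inequality. For
even $m$, stability gives $\chi(E(-k))=4-n_k\le0$.

If $n_k>q_k$, then a general point of $\cN_{k,n_k}$ has level $k$ and lies on
none of the components in (ii). So $\cN_\st\ne\varnothing$. This covers even
$m$. For odd $m$ the integer $n_k/d=2b+1-k(k+1)$ is odd, and $3d>q_k$. Only
the case $n_k=d$ remains.

In that case choose three sections of $\OO_S(1)$ without common zeros, and let
$E_1$ be the cokernel of $\OO_S(-1)\to\OO_S^{\oplus3}$. It is globally
generated, with $c_1=H$ and $c_2=d$. It is stable because $H^0(E_1(-1))=0$. A
general section of $E_1(k)$ defines a point of $\cP$ of level greater than
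$m/2$, and this point must lie on $\cN_\st$.

\smallskip
\emph{Multiplicities.} The component $\cN_\st$ has multiplicity one because
$U(m,n)$ is smooth. Take a general point of a component $\cN_{k,j}$. By
Lemma~\ref{lem:tangent}, $h^0(\II_{\Xi'}^2(m))=q_k-\iota$, where
\[
\iota=0\ \text{ if } j=0,\qquad
\iota=1\ \text{ if } j\ge1,\ 2k<m,\qquad
\iota=2\ \text{ if } j\ge2,\ 2k=m .
\]
The scheme $W$ consists of $n_k-j\le q_k-\iota$ general points. So the tangent
space has dimension $N_k+j-\iota$, and the multiplicity is one when $j=\iota$.

This holds for $j\le1$. It also holds for $2k=m$, since then $n_k\le3$ is
even and $j\in\{0,2\}$. In the remaining cases,
Proposition~\ref{prop:local} and Lemma~\ref{lem:B} give the lower bound
$\binom j{\lfloor j/2\rfloor}$. They give equality when a general
$\Gamma\cup W$ imposes independent conditions on $|(m-2k)H|$. This is so if
$j\le h^0(\OO_C(m-2k))=\nu_{m-2k}-\nu_{m-3k}$ and $n_k\le\nu_{m-2k}$.

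\smallskip
\emph{Reducedness.} If $\ell\le q_1$, then $\cN_{1,\ell}\supset\Delta_b$ is a
component of multiplicity greater than one. So $M$ is nonreduced at all its
points.

If $\ell>q_1$, then $N_k\le N_1<N_\st$ for all $1\le k\le m/2$. Hence $\cP$ is
irreducible of dimension $N_\st$, and it is a local complete intersection in
$\Pi$. Being generically smooth, it is reduced. By
Proposition~\ref{prop:gluing}, $M=\cM_b\cup\cP$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $b\ge e+1$ we have $m\ge e+4$ and $n_2=(2e+1-2b)d<0$. So $n_k<0$ for
$2\le k\le m/2$, and $\cN_\st$ is absent. Also
\[
n_1=\ell\le(2m-5)h=\nu_{m-2}-\nu_{m-3}.
\]
Theorem~\ref{thm:B} now gives the components and multiplicities in (i).

For $j<\ell$, a general sheaf of $\cN_{1,j}$ is locally isomorphic to
$\OO_X\oplus\pi^*\II_W$ near the fibers over $W$. It is not reflexive.
Reflexivity is an open condition, so $\cN_{1,j}$ contains no reflexive sheaf.
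The component $\cN_b$ differs from $\cM_b$ and contains reflexive sheaves
\cite[Theorem~C(iv)]{Sun}. Hence $\cN_b=\cN_{1,\ell}$.

For (ii), we have $\OO_C((m-2)H-\Gamma)\simeq\OO_C(2b-2e)$, which has no $H^1$
since $2b-2e\ge2$. So $\Gamma$ imposes independent conditions on $|(m-2)H|$.
Proposition~\ref{prop:local} shows that $\widehat\OO_{\cP,[F_0]}$ is a power
series ring over $B_\ell$ in $D_b+h$ variables. Its quotient by $\fa$ is
regular of dimension $D_b-1$, so $\fa$ contains the nilpotent elements $y_i$.
We may therefore choose the variables $z_1,\dots,z_{D_b-1},x_1,\dots,x_{h+1}$
so that $\fa=(x,y)$. Then \eqref{eq:gluing} becomes \eqref{eq:normal}. The
minimal primes of this ring are $(x,y)$ and $(t,y)$.

For (iii), the nilradical of \eqref{eq:normal} is $(y)$, which is generated by
$\ell-1$ elements. By \cite[Theorem~C(ii)]{Sun}, the ideal $I$ is nilpotent
and has $\ell-1$ generators that are independent in the cotangent space.
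Nakayama's lemma gives $I\widehat\OO_{M,[F_0]}=(y)$. By faithful flatness, $I$
is the nilradical. The order of nilpotency follows from Lemma~\ref{lem:B}.

Finally, let $e/2<b\le e$, and suppose that \eqref{eq:normal} holds. The ideal
of $\cM_b$ must correspond to the minimal prime $(x,y)$, whose annihilator is
principal with quotient $B_\ell[[z,x]]$. In \eqref{eq:gluing}, the annihilator
of $\fa$ contains $t$, which has nonzero linear part. So this annihilator is
$(t)$, and $\widehat\OO_{\cP,[F_0]}\simeq B_\ell[[z,x]]$.

The surjection of Proposition~\ref{prop:local} is then a surjective
endomorphism of a noetherian ring, hence an isomorphism. Since $\ell\ge4$, the
scheme $\Gamma$ imposes independent conditions on $|(2b-e)H|$. This contradicts
$h^0(\OO_C(2b-e))\le h^0(\OO_C(e))=(2e-1)h<\ell$.
\end{proof}

\begin{remark}\label{rem:picard}
For $e\ge2$ and $b\ge e+1$, the isomorphism \eqref{eq:normal} holds on any K3
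surface with $H$ ample and base-point-free. The sheaf $F_0$ is stable under
\eqref{eq:chamber} by \cite[Lemma~4.1(b)]{Sun}. The comparison of deformation
functors in Theorem~\ref{thm:A}, Lemma~\ref{lem:tangent} and
Proposition~\ref{prop:local} do not use $\Pic(S)=\Z H$. The scheme $\Sigma$ has
tangent dimension $n$ at $\Xi$ and contains the irreducible $n$-dimensional
family of complete intersections. So it is smooth at $\Xi$, and that family is
dense near $\Xi$. By \eqref{eq:koszul} and semicontinuity, $\HH_m|_\Sigma$ is
locally free there. This gives \eqref{eq:gluing}, and the proof of (ii) applies
unchanged.
\end{remark}

\begin{remark}
Only two components pass through a general point of $\Delta_b$ in the larger
range $(2b-e)^2>2e$. Indeed, the $\cN_{1,j}$ with $j<\ell$ avoid the open set
$\cP^\circ(m,n)$, which contains the boundary sheaves. The components
$\cN_{k,j}$ with $k\ge2$ and $\cN_\st$ have dimension at most
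$N_1-h-1=\dim\Delta_b$, so they cannot contain $\Delta_b$. By
Theorem~\ref{thm:B}, the same conclusion holds when $M$ is reduced. This leaves
only the cases $(2b-e)^2=2e$, and $(2b-e)^2=2e-1$ with $h\le3$. There we have
not decided in general whether $\Delta_b\subset\cN_\st$.
\end{remark}

\end{document}
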